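\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\tb}{\textbf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PSS}{PSS}

\title{The Lagrangian PSS isomorphism from a single orientation rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}
\maketitle

\begin{abstract}
We give a short proof of Zapolsky's theorem on monotone Lagrangians $L\subset M$ of minimal Maslov number at least two: if $w_2(TL)$ vanishes on the image of $\pi_3(M,L)\to\pi_2(L)$, then the Floer and quantum homologies of $L$ are canonically isomorphic as unital algebras, over any commutative ring. The proof rests on one rule which orients Floer, pearly and mixed moduli spaces alike. The translations of the disks are cancelled against the lengths of the gradient segments by means of the incidence matrix of the underlying tree. The behaviour of this rule under degeneration comes down to exchanging two vectors in a wedge product. The isomorphism and its multiplicativity then follow from a single composition law.
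\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

The isomorphism of Piunikhin, Salamon and Schwarz \cite{PSS} has a counterpart for monotone Lagrangians, due over $\Z_2$ to Biran and Cornea \cite{BC07,BC09}. Zapolsky \cite{Zap} established it over arbitrary rings, for complexes which remember homotopy classes of cappings, and showed that it is multiplicative. Much of his proof concerns signs. Each kind of moduli space receives its own convention, and each kind of degeneration its own diagram of determinant lines. Our proof is simpler in three ways.
\begin{itemize}
\item One formula, \eqref{eq:rule}, orients all the moduli spaces. It reproduces the conventions of \cite{Zap}, so we obtain the same complexes, products and PSS maps.
\item One computation, Lemma \ref{lem:joint}, covers Floer breaking, Morse breaking, the collision of two disks and the splitting of a disk, wherever they occur.
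\item The two theories are built together. The continuation maps, both PSS maps, both products and both units are instances of one operation, and the identities between them are instances of one composition law.
\end{itemize}
No result of \cite{Zap} is assumed. We quote linear gluing, the formula for $w_1$ of a loop of Cauchy--Riemann operators, and the standard transversality, compactness and gluing theorems for strips and pearls. Each is stated where it is needed.

\subsection{Main result}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $L\subset M$ be a closed connected Lagrangian with Maslov class $\mu$. Two hypotheses are in force everywhere.

\medskip
\tb{Monotonicity: on $\pi_2(M,L)$, $\omega$ is a positive multiple of $\mu$, and $\mu$ does not take the value $1$.}

\tb{Condition (O): $w_2(TL)$ pairs trivially with the image of $\pi_3(M,L)\to\pi_2(L)$.}
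\medskip

A \tb{Floer datum} $(H,J)$ consists of a time-dependent Hamiltonian whose chords from $L$ to $L$ are nondegenerate, and a path $J_t$ of compatible almost complex structures. A \tb{quantum datum} $(f,g,J)$ consists of a Morse--Smale pair on $L$ and one compatible almost complex structure. A regular datum of the first kind has a Floer complex, and one of the second kind has a pearl complex. Their construction is included below.

\begin{thm}[{\cite[Theorem 1.3]{Zap}}]\label{thm:main}
Let $R$ be a commutative ring. The homologies over $R$ of the Floer complexes are canonically identified with each other, and so are those of the pearl complexes. The resulting graded modules $HF_*(L)$ and $QH_*(L)$ are associative unital $R$-algebras under the triangle product and the pearly product. There is a canonical isomorphism of graded unital algebras
$$\PSS\colon HF_*(L)\to QH_*(L)\,.$$
\end{thm}

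\begin{rem}
We assume neither orientability nor a relative Pin structure. If $2=0$ in $R$, the orientations may be dropped from the proof, together with (O). The action of $QH_*(M)$, which is also studied in \cite{Zap}, is not part of this theorem and is not treated here.
\end{rem}

\subsection{Relation with earlier work}

To our knowledge \cite{Zap} contains the only previous proof at this level of generality. We take from it the canonical complexes and condition (O). Its orientation lines go back to Seidel \cite{Sei} and Welschinger \cite{Wel}. Signs for pearly trajectories under spin hypotheses were worked out by Biran--Cornea \cite{BC12} and Schm\"aschke \cite{Schm}.

The moduli spaces are those of Biran--Cornea, who also advocate treating them uniformly by means of trees \cite{BC08} and introduced the reduction of nonsimple strings used in Lemma \ref{lem:strings}. The composition law is the familiar field-theoretic formalism of \cite{PSS,Sei}, and the idempotent argument in \S\ref{s:PSS} is folklore. Section \ref{s:bubbles} adapts an argument of Oh \cite{Oh95}; for its version with local coefficients over $\Z_2$ see Konstantinov \cite{Kon}.

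Trading a translation for a gluing length near a broken curve is the usual mechanism behind signs in Floer theory \cite{FH}; compare the orientation lines of trees in \cite{Par}. What we add is that for pearls this trade can be made over the whole moduli space, and that the resulting rule passes through every degeneration by the same computation.

\subsection{Overview of the paper}

In \S\ref{s:det} we turn orientations of linear operators into maps between the modules which generate the complexes. In \S\ref{s:moduli} we set up the moduli spaces, and in \S\ref{s:or} we orient them. The theorem is deduced in \S\ref{s:PSS}, apart from the effect of Maslov two bubbles on $\partial^2$, which is dealt with in \S\ref{s:bubbles}.

\section{Determinant lines}\label{s:det}

This section is linear: no map in it is required to solve an equation.

The determinant line $\det D$ of a Fredholm operator is graded by the parity of $\ind D$. We use the topology and the isomorphisms of \cite{Zin}. In particular, direct sum isomorphisms are associative and obey the Koszul rule. If $\wh D\colon X\oplus E\to Y$ extends $D\colon X\to Y$ and $\dim E<\infty$, there is an isomorphism
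\begin{equation}\label{eq:ext}
\det D\otimes\det E\to\det\wh D\,,
\end{equation}
compatible with direct sums and with repeated extension. If $D$ is onto and $E=\R e$, it is $\kappa\otimes e\mapsto\kappa\wedge\eta$, where $\eta\in\ker\wh D$ projects to $e$. Equalities in determinant lines are meant up to positive factors.

\subsection{Trees and their operators}

The \tb{rest points} of a datum are the chords of $H$ which are trivial in $\pi_1(M,L)$, or the critical points of $f$. We write $\cS(q)$, $\cU(q)$ for the stable and unstable manifolds of a critical point $q$ under $-\nabla f$, and $|q|$ for its index.

A \tb{tree} is a contractible arrangement of disks and edges. A disk is mapped to $M$ with boundary on $L$, and has marked points and punctures on its boundary. At each puncture it converges to a chord in strip-like coordinates $(s,t)$. An edge is a path in $L$ defined on a compact interval, a half-line or a line, and at an infinite end it converges to a critical point. Each endpoint of an edge is attached to a marked point with the same image.

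The punctures and the infinite ends of edges are the \tb{ends} of the tree. One end, at which $s\to+\infty$, is the output, and all edges are directed towards it. The others are the inputs, numbered counterclockwise. An edge of length zero is a \tb{node}. If the output of one tree is an input of another, the two form a broken tree, and the common end is a \tb{break}.

Given a tree $u$, put on each disk a real Cauchy--Riemann operator on $(u^*TM,u^*TL)$, asymptotic at the punctures to the linearized Floer operators. Put on each edge an operator $\nabla_s+A(s)$ on $u^*TL$, with $A$ tending to the Hessian of $f$ at infinite ends. Let $D_u$ be the direct sum of these, restricted to the $W^{1,p}$ sections, $p>2$, which agree at the points of attachment. It is Fredholm, and the choices made form a contractible set.

Solving the ordinary differential equation on a finite edge replaces the edge by a matching condition $\zeta(z')=P\zeta(z)$, where $P\to\id$ as the length tends to zero. So $\det D_u$ depends continuously on the lengths, zero included. We also use linear gluing \cite{FH,Schw}, \cite[\S11c]{Sei}, \cite[\S2]{WW}:

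\medskip\noindent
\tb{(LG)} \emph{If $w$ is obtained from $u$ by replacing a node or a break with a long neck, then $\det D_u\cong\det D_w$. Once $D_u$ is made onto by a finite-dimensional extension, this isomorphism is given by patching elements of the kernel with cutoff functions and projecting. It is continuous in $u$, and gluings at different places commute.}

\subsection{Cappings}

A \tb{cap} of a rest point $x$ is a tree with output $x$, no inputs, one disk and no finite edges. We write $\wt x$ for a homotopy class of caps. The half-line in a cap of a critical point $q$ can be contracted to $q$. The classes are then the elements of $\pi_2(M,L,q)$, and the half-line amounts to the constraint $\zeta\in T_q\cS(q)$ at the marked point.

\begin{lemma}\label{lem:caps}
The determinant line is orientable over the space of caps in a class $\wt x$.
\end{lemma}

\begin{proof}
Take a loop of caps. If $x$ is a chord, glue onto all of them the mirror image of one fixed cap. If $x$ is a critical point, contract the half-line and forget the constraint. Either way $\det D$ changes by a constant factor, and we obtain a loop of disks $w_\theta$ with a fixed boundary point.

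For any loop of disks of Maslov index $\mu$, the class $w_1(\det D)$ evaluates to
$$\langle w_2(TL),T\rangle+(\mu+1)\langle w_1(TL),\gamma\rangle\,,$$
where $T$ is the torus swept by the boundaries and $\gamma$ is the loop traced by one boundary point \cite[Theorem 1.1]{Geo}. Here $\gamma$ is constant. Multiplying $w_\theta$ by the inverse of $w_0$ preserves the homology class of $T$ and gives a loop of contractible disks, that is, an element of $\pi_3(M,L)$. The boundary of this element represents $T$, so (O) applies.
\end{proof}

Let $C(\wt x)\cong\Z$ be generated by the two orientations of this line bundle, with their sum set to zero. Put $|\wt x|'=\ind D$ and give $C(\wt x)$ the degree $n-|\wt x|'$. This is the Conley--Zehnder index for a chord, and $|q|-\mu$ for a critical point. All Koszul signs refer to $|\cdot|'$, including those in the composition $\circ_i$ of multilinear maps at the $i$th input.

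\begin{lemma}\label{lem:maps}
Let $u$ be a tree, possibly broken. Classes $\wt x_1,\dots,\wt x_d$ at its inputs determine a class $\wt x_0$ at its output, with $|\wt x_0|'=\ind D_u+\sum_{i\geq1}|\wt x_i|'$. An orientation $\fo$ of $D_u$ determines an isomorphism
$$C(\fo)\colon C(\wt x_1)\otimes\dots\otimes C(\wt x_d)\to C(\wt x_0)\,,\qquad C(-\fo)=-C(\fo)\,.$$
It is unchanged by deformation of $u$ and by \emph{(LG)}. If the output of $v$ is the $i$th input of $u$, and $\fo'$ orients $D_v$, then $C(\fo\otimes\fo')=C(\fo)\circ_iC(\fo')$.
\end{lemma}

\begin{proof}
Attach caps with orientations $\fo_1,\dots,\fo_d$ to the inputs. Glue all breaks, shrink each finite edge to a node by dragging an adjacent disk along it, and glue all nodes. The result is a cap, and continuity and (LG) carry $\fo\otimes\fo_1\otimes\dots\otimes\fo_d$ to an orientation of it. The choices form a connected set, so by Lemma \ref{lem:caps} the outcome does not depend on them.

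Moves made at different places commute. Starting with a given node or break proves invariance under (LG). Starting with all the moves in $v$ and its caps proves the last formula.
\end{proof}

\section{Moduli spaces}\label{s:moduli}

Here we define three moduli problems, allowing data of both kinds, and describe their one-dimensional solution spaces. Orientations play no role yet.

\subsection{Definitions}

Fix a quantum datum. A \tb{bead} is a nonconstant $J$-holomorphic disk with marked points $\pm1$, whose complement we identify with $\R\times[0,1]$. A \tb{string} is an alternating sequence of edges and beads which begins and ends with an edge, and may be a single edge. Its edges are negative gradient lines, possibly of length zero, and each bead is entered at $-1$ and left at $1$. Each extremity of a string either converges to a critical point or is a free endpoint. A \tb{leg} is a string with one free endpoint, and a \tb{bridge} is a string with two.

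Let $a_0,\dots,a_d$ be data of either kind, $d\geq0$. A \tb{core} with labels $(a_1,\dots,a_d;a_0)$ is a disk with $d$ input punctures, one output puncture, strip-like ends, and a perturbation datum $(K,I)$. Here $K$ is a $1$-form with values in $C^\infty(M)$ whose restriction to the boundary vanishes on $L$, and $I$ is a domain-dependent compatible almost complex structure. Far out on the $i$th end, $(K,I)$ equals $(H_t\,dt,J_t)$ if $a_i=(H,J)$, and $(0,J)$ if $a_i=(f,g,J)$.

A finite energy solution of $(du-X_K)^{0,1}=0$ with boundary on $L$ converges to a chord at each Floer puncture. It extends over each quantum puncture, which we regard as a marked point. A \tb{configuration} is such a solution, possibly constant, with a leg attached at each quantum puncture. We consider:
\begin{itemize}
\item[(I)] \tb{Trajectories} of a datum: nonconstant solutions of Floer's equation on the strip, or nonconstant strings without free endpoints.
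\item[(II)] Configurations of one core.
\item[(IIIa)] Configurations of a path of cores, with parameter $r\in[0,1]$.
\item[(IIIb)] Configurations of the cores obtained by gluing the output of a core $\Sigma'$ to an equally labelled input of a core $\Sigma$, along a neck of length $r\geq r_0$. If that label is a quantum datum, we also admit solutions on the unglued cores, joined by a bridge and carrying legs at the other quantum punctures.
\end{itemize}

Every solution $u$ is a tree, and we take $D_u$ to be its linearization with the lengths and $r$ held fixed. Two vector spaces record the remaining structure.

The space $B$ of \tb{translations} has one coordinate for each bead, or a single coordinate if $u$ is a Floer strip or a lone gradient line. It acts freely by $v(s,t)\mapsto v(s+b_v,t)$, and differentiation embeds it in $\ker D_u$. We let $\cM$ be the space of solutions with given ends, modulo $B$.

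The space $E$ of \tb{parameters} has a basis vector $\partial_e$ for lengthening each finite edge $e$, and a vector $\partial_r$ when $r$ is present. The full linearization $\wh D_u$ extends $D_u$ to $E$. The virtual dimension
$$\delta(u)=\ind D_u+\dim E-\dim B$$
equals $\ind D_u-1$ in (I), $\ind D_u$ in (II), and $\ind D_u+1$ in (III).

We call a parameter \tb{frozen} if it is the length of a node, or if it is $r$ and lies at an endpoint of its interval. A solution is \tb{regular} if its linearization is onto without the use of frozen parameters. If there are $z$ of these, it then lies in a stratum of $\cM$ of dimension $\delta-z$. Solutions with $\delta=0$ are called \tb{rigid}.

\subsection{Transversality}

The following conditions are the ones under which the two complexes and the pearly product are defined. They hold generically, by \cite{FHS,Oh93,Oh95} for Floer data and by \cite[\S\S3, 5.2]{BC07}, \cite{BC09} for quantum data.
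\begin{itemize}
\item[(T1)] Trajectories with $\delta\leq1$ are regular.
\item[(T2)] Let $x$ be a rest point. For $k=0,1$, the $J_k$-disks of Maslov index two through $x(k)$ are regular with this point constraint. No $J_t$-sphere of Chern number one passes through $x(t)$. For quantum data read $x(t)=q$ and $J_t=J$.
\item[(T3)] For a triple of quantum data with common $g$ and $J$, used to define the pearly product, the configurations of the unperturbed core $(K,I)=(0,J)$ with $\delta\leq0$ are regular.
\end{itemize}
We need three more facts about disks \cite{Laz}, \cite[\S\S3.1, 3.2]{BC07}.
\begin{itemize}
\item[(L1)] The homology class of a nonconstant, nonsimple disk is a sum of at least two classes of nonconstant disks. Its Maslov index is therefore at least four.
\item[(L2)] Let $n\geq3$ and let $J$ be generic. Every nonconstant disk is a branched cover of a simple disk. If two simple disks meet in an infinite set, then the boundary of one is contained in the boundary of the other.
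\item[(L3)] For generic $J$, a string is regular if its beads are simple and none of them is contained in the union of the others.
\end{itemize}
A datum is \tb{regular} if it satisfies (T1), (T2) and, in the quantum case, (L2), (L3). All data are regular from now on.

\begin{lemma}\label{lem:strings}
Consider the irregular strings with $\nu\in\{1,2\}$ free endpoints and virtual dimension $\delta$. Their free endpoints form a subset of $L^\nu$ which is covered by countably many smooth images of manifolds of dimension at most $\delta-2$.
\end{lemma}

\begin{proof}
If $\delta\geq\nu n+2$, use $L^\nu$ itself. Otherwise the total Maslov index $\mu$ is at most $n+1$, because $\delta$ is $|q|+\mu$ or $n-|q|+\mu$ for a leg, and $n+1+\mu$ for a bridge. If $n\leq2$, there is then at most one bead, and it is simple by (L1). So the string is regular by (L3).

Let $n\geq3$. By (L2) and (L3), an irregular string has either a multiply covered bead, or two beads one of whose boundaries contains the other's. In the first case replace the bead by the underlying simple disk. In the second, replace the two beads and everything between them by the larger one, marked where the string enters the first and leaves the second. If the two marked points of the new bead coincide, delete it. Each step preserves the extremities and lowers $\mu$ by at least two, so we end with a regular string of virtual dimension at most $\delta-2$.
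\end{proof}

Call a core \tb{admissible} if its configurations with $\delta\leq0$ are regular.

\begin{prop}\label{prop:trans}
All solutions with $\delta\leq1$ are regular in \emph{(II)} for a generic core, in \emph{(IIIa)} for a generic path between two given admissible cores, and in \emph{(IIIb)} for a generic pair of cores.
\end{prop}

\begin{proof}
Let $K$ vary on a small open subset of each core, away from the ends; in (IIIa), only for $0<r<1$. Restrict the universal linearization on the cores to sections vanishing at the quantum punctures. An element annihilating its range vanishes on that open subset, hence everywhere by unique continuation (compare \cite[\S9k]{Sei}). So the solutions on the cores form a universal moduli space on which evaluation at the quantum punctures is a submersion.

By the Sard--Smale theorem, for generic $K$ these solutions are regular and their evaluation is transverse to all products of the following maps: the endpoint maps of strata of regular strings, and the maps of Lemma \ref{lem:strings}. We impose this over $r=r_0$ as well. A configuration whose strings are regular is then regular. A configuration containing an irregular string would give a point in a manifold of dimension at most $\delta-2<0$.
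\end{proof}

\subsection{Compactness and gluing}

\begin{prop}\label{prop:cpt}
In \emph{(I)} and in the problems of Proposition \ref{prop:trans} there are finitely many rigid solutions modulo translations, and they have no frozen parameters. The same holds for an admissible core. When $\delta=1$, the solutions without frozen parameters can degenerate only to:
\begin{enumerate}
\item a solution with one node;
\item a rigid configuration over an endpoint of the parameter interval;
\item two rigid solutions meeting at a break;
\item in \emph{(I)} only, a constant trajectory with a disk of Maslov index two attached to one side.
\end{enumerate}
\end{prop}

\begin{proof}
By monotonicity, the ends and the index determine the topological energy. The curvature terms are uniformly bounded, so the energy and the number of beads are bounded. By Gromov, Floer and Morse compactness, a subsequence of any sequence converges to a broken solution with nodes and additional bubbles. Here the disks which split off between a disk and an edge attached to it, or in a neck, count as new beads or strips.

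Remove the additional bubbles, and then the beads and trajectories which are constant. The Maslov index $\mu_0$ removed is zero if there were no bubbles, and at least two otherwise.

Suppose that something remains, with $k$ breaks and $z$ frozen parameters. The virtual dimensions of its pieces add up to $\delta-k-\mu_0$. None is negative, since such a piece would be regular. Hence all are at most $\delta$, all pieces are regular, and the sum is at least $z$. The inequality $k+z+\mu_0\leq\delta$ gives the claim for $\delta=0$, and (i)--(iii) for $\delta=1$.

If nothing remains, we are in (I) and $\mu_0=\delta+1$. So $\delta=1$ and there is exactly one bubble, which is a disk by (T2).
\end{proof}

The converse is the standard gluing theorem. See \cite{Flo,Schw} for breaks, \cite[\S4]{BC07}, \cite[\S7.1]{FOOO}, \cite{Schm} for nodes, and \cite{Oh95} for (iv).

\medskip\noindent
\tb{(G)} \emph{Let $u$ be of type \emph{(i)}, \emph{(iii)} or \emph{(iv)}. For each large $\lambda$, the tree obtained by replacing its node or break with a neck of length $\lambda$ can be corrected to a solution. Up to translation, every nearby solution of the same combinatorial type arises in this way exactly once. The linearizations at fixed $\lambda$ are onto, and the derivative of the gluing map approximates \emph{(LG)} as $\lambda\to\infty$.}
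\medskip

A node can also be opened into a short edge, by the implicit function theorem. Thus for $\delta=1$ we obtain a compact one-manifold $\overline\cM$. Two branches meet at each point of type (i), and the boundary consists of the points of types (ii)--(iv).

\section{Orientations}\label{s:or}

The tangent space of $\cM$ differs from the index of $D_u$ by the virtual space $E-B$. We orient this difference, and then follow the orientation through the degenerations.

\subsection{The rule}

Define the \tb{incidence map}
$$\iota\colon B\to E\,,\qquad \iota(b)=\sum_e\big(b_{\mathrm{head}(e)}-b_{\mathrm{tail}(e)}\big)\,\partial_e\,,$$
where $e$ runs over the finite edges and $b$ is taken to be zero on cores.

In (I), let $\sigma=(1,\dots,1)\in B$. In (III), let $\rho=\partial_r$, or, if there is a bridge, let $\rho=\partial_e$ for one of its edges. Different edges of a bridge give the same vector modulo $\iota(B)$. \emph{The symbols $\sigma$ and $\rho$ are to be omitted from any formula in which they are undefined.}

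In every case $\iota$ induces an isomorphism $B/\sigma\to E/\rho$. Indeed, cut the edge defining $\rho$, if any, and root each part at its core. In (I), take any bead as the root and set its coordinate to zero. Sending each other bead to the adjacent edge in the direction of its root is a bijection onto the remaining finite edges. With respect to it, $\iota$ is triangular with diagonal entries $\pm1$.

Let $u$ be regular without frozen parameters, so that $T_u\cM=\ker\wh D_u/B$. Choose a volume element $\beta$ of $B/\sigma$. We let an orientation $\fo$ of $D_u$ correspond to the orientation $\xi$ of $T_u\cM$ for which \eqref{eq:ext} maps
\begin{equation}\label{eq:rule}
\boxed{\ \fo\otimes(\rho\wedge\iota\beta)\ \longmapsto\ \sigma\wedge\xi\wedge\beta\ }\,.
\end{equation}
This does not depend on $\beta$ and is continuous in $u$. If $u$ is rigid, we let $\fo_u$ correspond to $\xi=1$, and we put $C(u)=C(\fo_u)$.

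\begin{rem}[Comparison with \cite{Zap}]\label{rem:compare}
Let $b_i$ be the basis of $B$, and let $e_i$ be the vectors $-\partial_e$ which shorten the edges, both in their order along the strings. For a rigid trajectory with $k\geq1$ beads, \eqref{eq:rule} reads
$$\textstyle\fo_u\otimes\bigwedge e_i\mapsto(-1)^{k-1}\bigwedge b_i\,.$$
For a rigid configuration, the diagonal entries of $\iota$ in these bases are $+1$ on the input legs and $-1$ on the output leg. If the latter has $k$ beads, we get
$$\textstyle\fo_u\otimes\bigwedge e_i\mapsto(-1)^{k}\bigwedge b_i\,.$$
Without beads, $\fo_u$ is $\partial_su$ in (I) and $1$ in (II). These are the orientations prescribed in \cite[\S\S3.7.3, 4.2.2, 4.2.3, 5.1]{Zap}.

The passage from orientations to maps agrees as well. Glue at a critical point $q$, deforming $A$ to $+1$ on $T_q\cS(q)$ and $-1$ on $T_q\cU(q)$. An edge of length $\ell$ then gives the matching condition $\{(w_1+e^{-\ell}w_2,\,e^{-\ell}w_1+w_2)\}$, with $w_1$, $w_2$ in these two spaces. Letting $\ell$ run from $\infty$ to $0$ is the deformation of incidence conditions used there.
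\end{rem}

\subsection{Induced orientations}

Let $u\in\overline\cM$ be of type (i), (ii) or (iii), and let $j$ be its node or break. Let $B$ be the space of translations of all its pieces, $E'$ the space of its unfrozen parameters, and $\iota'\colon B\to E'$ the incidence map. The extension of $D_u$ to $E'$ is onto, with kernel $B$. By continuity and (LG), an orientation of $D_u$ orients the nearby operators, and hence each branch of $\overline\cM$ at $u$. There are two cases.

\medskip\noindent
\tb{Case A:} $u$ has type (ii), or $j$ is a break between two cores, or $j$ is a node forming an entire bridge. Then $\iota'$ is an isomorphism, and we define an orientation $\fo_*$ of $D_u$ by
$$\fo_*\otimes\iota'\beta\mapsto\beta\,.$$

\noindent
\tb{Case B:} all other points. Cut $u$ at $j$. If $j$ lies in a bridge, also cut another edge $e$ of the bridge and take $\rho=\partial_e$. One of the two parts adjacent to $j$ contains no core. Choose such a part, taking a lone gradient line if there is one. Let $\tau\in B$ vanish off this part, and on it equal $+1$ if it follows $j$ and $-1$ if it precedes $j$. Then $\iota'$ induces an isomorphism $B/\langle\sigma,\tau\rangle\to E'/\rho$. For a volume element $\beta'$ of its domain, define $\fo_*$ by
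$$\fo_*\otimes(\rho\wedge\iota'\beta')\mapsto\sigma\wedge\tau\wedge\beta'\,.$$

\begin{lemma}\label{lem:joint}
In Case A, $\fo_*$ orients each branch in the direction in which $r$, or the length of $j$, increases. In Case B, it orients each branch in the direction in which the length of $j$ decreases. The length of $j$ means that of the edge or neck which replaces it.
\end{lemma}

\begin{proof}
\emph{Case A.} Along the branch, $E=E'\oplus\R\rho$, where $\rho$ increases the parameter in question. Also $\ker\wh D=B\oplus\R\eta$, with $\eta$ projecting to $\rho$. So $\fo_*\otimes(\iota'\beta\wedge\rho)\mapsto\beta\wedge\eta$. Moving $\rho$ and $\eta$ to the front gives \eqref{eq:rule} with $\xi=\eta$.

\emph{Case B, when $j$ becomes a finite edge}, short or long. Now $E=E'\oplus\R\partial_j$ and $\ker\wh D=B\oplus\R\eta$, with $\eta$ projecting to $\partial_j$. By construction $\iota\tau\equiv\partial_j$ modulo $\rho$. For $\beta=\beta'\wedge\tau$ we therefore have
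$$\fo_*\otimes(\rho\wedge\iota\beta)=\fo_*\otimes(\rho\wedge\iota'\beta'\wedge\partial_j)\ \longmapsto\ \sigma\wedge\tau\wedge\beta'\wedge\eta=\sigma\wedge(-\eta)\wedge\beta\,,$$
where we have exchanged $\tau$ and $\eta$. Thus $\xi=-\eta$.

\emph{Case B, when $j$ is absorbed into a disk or an infinite edge.} Now $E=E'$, and (G) identifies $\ker\wh D$ with $B$. The translations of the glued solution form a complement to $\tau$, on which its incidence map is $\iota'$, and $\sigma$ is unchanged modulo $\tau$. So the definition of $\fo_*$ is exactly \eqref{eq:rule} with $\xi=\tau$.

It remains to see that $\tau$ shortens the neck. If $v$ follows a neck of length $\lambda$, the glued solution satisfies $w(s+\lambda)\approx v(s)$. Replacing $v$ by $v(\cdot+b)$ therefore has the effect of replacing $\lambda$ by $\lambda-b$. The same happens if a piece $v$ preceding the neck is replaced by $v(\cdot-b)$.
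\end{proof}

\begin{prop}\label{prop:bdry}
At a node, an orientation of $D_u$ orients one branch towards $u$ and the other away from it. At the boundary points of types \emph{(ii)} and \emph{(iii)} the directions are as follows, where $v,v'$ are rigid trajectories and $u,u'$ are rigid configurations.
\begin{center}
\begin{tabular}{lll}
boundary point & orientation & direction\\ \hline
$v$ followed by $v'$ & $\fo_{v'}\otimes\fo_v$ & outward\\
$v$ at the output of $u$ & $\fo_v\otimes\fo_u$ & inward\\
$v$ at an input of $u$ & $\fo_u\otimes\fo_v$ & outward in \emph{(II)}, inward in \emph{(III)}\\
$u'$ at an input of $u$, in \emph{(IIIb)} & $\fo_u\otimes\fo_{u'}$ & outward\\
$u$ over $r=0$ or $r=r_0$ & $\fo_u$ & inward\\
$u$ over $r=1$, in \emph{(IIIa)} & $\fo_u$ & outward
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
A node is an edge of length zero and also a neck of infinite length. Shortening the edge moves towards it, and shortening the neck moves away from it. So the first claim follows from Lemma \ref{lem:joint}, as do the last two rows, where $\fo_u=\fo_*$.

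Consider two rigid pieces, indexed by $1$ and $2$ in either order, where piece $2$ does not belong to a family. Apply \eqref{eq:rule} to piece $1$, move $\iota\beta_2$ to the left past the result, apply \eqref{eq:rule} to piece $2$, and move $\beta_2$ back. The two Koszul signs cancel, and
\begin{equation}\label{eq:two}
(\fo_2\otimes\fo_1)\otimes(\rho\wedge\iota\beta_1\wedge\iota\beta_2)\ \longmapsto\ \sigma_2\wedge\sigma_1\wedge\beta_1\wedge\beta_2\,.
\end{equation}
At a break, decreasing length is the inward direction. We compare \eqref{eq:two} with the definition of $\fo_*$, row by row.

In the first row $\sigma\wedge\tau=\sigma_v\wedge\sigma_{v'}$, so $\fo_{v'}\otimes\fo_v=-\fo_*$. In the second, $\tau=\sigma_v$, so $\fo_v\otimes\fo_u=\fo_*$. In the third, $\tau=-\sigma_v$ and $D_v$ has index one, so
$$\fo_u\otimes\fo_v=(-1)^{\ind D_u}\,\fo_v\otimes\fo_u=-(-1)^{\ind D_u}\,\fo_*\,,$$
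where $\ind D_u$ is $0$ in (II) and $-1$ in (III). In the fourth row, \eqref{eq:two} gives the orientation $\fo_*$ of Case A.
\end{proof}

\begin{coroll}\label{cor:count}
Orient the operator of each boundary point of $\overline\cM$ in any way. Then the sum of the maps $C(\fo)$ over the inward points equals their sum over the outward points.
\end{coroll}

\begin{proof}
Transport an orientation of the operator along an arc of $\overline\cM$. By Lemma \ref{lem:maps}, the output class and the map $C(\fo)$ stay constant. By Proposition \ref{prop:bdry}, we get an orientation of the whole arc, which is inward at one end and outward at the other.
\end{proof}

\section{The PSS isomorphism}\label{s:PSS}

We now define the complexes and the operations, and prove Theorem \ref{thm:main}.

\subsection{Complexes and operations}

For a datum $a$, put
$$C_*(a)=\bigoplus_{\wt x}C(\wt x)\otimes R\,.$$
Summing the maps $C(u)$ over the rigid solutions of problems (I), (II) and (III) defines, respectively, operators
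$$\partial\colon C_*(a)\to C_{*-1}(a)\,,\qquad F_\Sigma\,,\ h\colon C_*(a_1)\otimes\dots\otimes C_*(a_d)\to C_*(a_0)\,.$$
The sums are finite by Proposition \ref{prop:cpt}. The operator $F_\Sigma$ is defined for every admissible core and preserves $|\cdot|'$. On a tensor product, $\partial$ acts with Koszul signs. By Remark \ref{rem:compare}, $(C_*(a),\partial)$ is the canonical Floer or pearl complex of $a$.

\begin{prop}\label{prop:id}
We have $\partial^2=0$. For a generic core, $\partial F_\Sigma=F_\Sigma\partial$. In \emph{(IIIa)} and \emph{(IIIb)}, respectively,
$$F_{\Sigma_1}-F_{\Sigma_0}=\partial h+h\partial\,,\qquad F_\Sigma\circ_iF_{\Sigma'}-F_{\Sigma_{r_0}}=\partial h+h\partial\,.$$
\end{prop}

\begin{proof}
Each identity is Corollary \ref{cor:count}, with the boundary terms read off from Proposition \ref{prop:bdry} and Lemma \ref{lem:maps}. The points of type (iv) affect only the first identity, and \S\ref{s:bubbles} shows that their total contribution is zero.
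\end{proof}

Let $H_*(a)$ be the homology of $C_*(a)$.

\begin{thm}\label{thm:ops}
For any data $a_0,\dots,a_d$, all admissible cores induce the same operation
$$m_d\colon H_*(a_1)\otimes\dots\otimes H_*(a_d)\to H_*(a_0)\,.$$
Whenever the labels match, $m_d\circ_im_{d'}=m_{d+d'-1}$. If $d=1$ and $a_1=a_0$, then $m_1=\id$.
\end{thm}

\begin{proof}
Conformal structures, ends and perturbation data form a connected space, so any two admissible cores with the same labels are joined by a generic path. By Proposition \ref{prop:id}, each $F_\Sigma$ differs from the chain map of a generic core by an operator $\partial h+h\partial$. Hence it is a chain map, and its homotopy class depends only on the labels. The composition law is the last identity of Proposition \ref{prop:id}.

For the final claim take the strip with the translation-invariant datum $(H_t\,dt,J_t)$ or $(0,J)$. A nonconstant configuration with $\delta\leq0$ would give a trajectory with $\delta<0$, contrary to (T1). In the quantum case this is seen by regarding the core as a bead, or deleting it if it is constant.

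The operator of a constant configuration is invertible. For a chord this follows from nondegeneracy. For a critical point the index is zero and the kernel is $T_q\cU(q)\cap T_q\cS(q)=0$. So this core is admissible, and $F_\Sigma$ is diagonal with entries $\pm1$. Thus $m_1$ is invertible. It also satisfies $m_1\circ m_1=m_1$, so it is the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:ops}, the maps $m_1\colon H_*(a)\to H_*(a')$ form a transitive system of degree-preserving isomorphisms, indexed by all regular data of both kinds. The identities
$$m_1\circ m_2=m_2=m_2\circ(m_1\otimes m_1)\,,\qquad m_1\circ m_0=m_0$$
show that these isomorphisms respect $m_2$ and $m_0$. The identities
$$m_2\circ_1m_2=m_3=m_2\circ_2m_2\,,\qquad m_2\circ_1m_0=\id=m_2\circ_2m_0$$
show that $m_2$ is an associative product with unit $m_0$.

It remains to recognize these operations. With Floer labels, $m_1$, $m_2$ and $m_0$ are by definition the continuation map, the triangle product and the unit. So the Floer data give the algebra $HF_*(L)$.

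With quantum labels, the unperturbed core with two inputs is admissible by (T3), so $m_2$ is the pearly product. For the unperturbed core without inputs, $\delta=n+\mu-|q|$. Thus $\delta\leq0$ forces the configuration to be constant at a maximum $q$, where its operator is invertible. This core is therefore admissible too, and $m_0$ is the sum of the canonical generators at the maxima. So the quantum data give the algebra $QH_*(L)$.

Finally, $m_1$ from a Floer datum to a quantum datum counts half-strips followed by a string of pearls. This is the PSS map. It commutes with the identifications on both sides, depends on no choices, and is an isomorphism of unital algebras whose inverse is $m_1$ in the opposite direction. Between two quantum data, $m_1$ is a composite of two PSS maps, which is the identification used in \cite{Zap}. \qed

\section{Bubbles of Maslov index two}\label{s:bubbles}

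Here we complete the proof that $\partial^2=0$, using only \S\S\ref{s:det}--\ref{s:or}. The argument is the same for both kinds of data. For a quantum datum, the constant strip below is a constant disk with marked points $\pm1$, placed on the constant gradient line.

Write a disk of Maslov index two as a map $v$ on the upper half-plane, and let $D_v^0$ be its operator restricted to sections vanishing at $\infty$. This operator has index two. When it is onto, its kernel is the Lie algebra of the affine group $\{z\mapsto\alpha z+c\}$, which we orient by $\partial_c\wedge\partial_\alpha$.

Suppose $v$ is attached at $\infty$ to a boundary point of a cap in the class $\wt x$. The operator of the nodal map is an extension of the operator of the cap by $D_v^0$. So by (LG), an orientation of $D_v^0$ gives an isomorphism $C(\wt x)\to C(\wt x')$, where $\wt x'$ is the class of the glued cap. Let $C(v)$ be the isomorphism given by $\partial_c\wedge\partial_\alpha$.

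Take a cap in the class $\wt x$ onto which the constant trajectory at $x$ has been glued, and choose a point on each side $t=k$ of the constant strip, $k=0,1$. Let $N_k$ be the sum of the maps $C(v)$ over the unparametrized $J_k$-disks attached at the $k$th point. These disks correspond to the boundary points of type (iv). Their maps $C(v)$ agree with the maps of the glued trajectories up to one common sign, namely the action of the constant trajectory on $C(\wt x)$.

\paragraph{The contribution of the bubbles.} Put $z=s+it$. A trajectory $w$ close to such a boundary point is approximated near the bubble by $v(z/\varepsilon)$ if $k=0$, and by $v((i-z)/\varepsilon)$ if $k=1$. The operator of the constant trajectory is invertible, so (G) identifies $\ker D_w$ with $\ker D_v^0$. Up to positive factors, $\sigma=\partial_sw$ corresponds to $(-1)^k\partial_c$, and the outward direction, in which $\varepsilon$ decreases, corresponds to $\partial_\alpha$. By \eqref{eq:rule}, the orientation $\partial_c\wedge\partial_\alpha$ is outward for $k=0$ and inward for $k=1$. Corollary \ref{cor:count} gives
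$$\partial^2|_{C(\wt x)}=\pm(N_1-N_0)\,.$$

\paragraph{Cancellation.} Join the two chosen points by the boundary arc of the cap which avoids the output, and let $\gamma\colon[0,1]\to L$ be its image. Choose a generic path $J_t'$ from $J_0$ to $J_1$. Consider the pairs $(t,v)$, where $v$ is a $J_t'$-disk of Maslov index two with $v(\infty)=\gamma(t)$.

Such disks are simple by (L1), so modulo the affine group these pairs form a one-manifold. Its only possible degeneration is to a sphere of Chern number one through $\gamma(t)$. Such spheres are simple and have virtual dimension $-1$, so the manifold is compact.

Apply \eqref{eq:ext} with $E=\R\partial_t$, and use the orientation of the affine group. An orientation of an arc of this manifold then orients $D_v^0$ continuously along it, and so gives a constant isomorphism $C(\wt x)\to C(\wt x')$. At the boundary, $C(v)$ corresponds to the direction of increasing $t$, which is inward over $t=0$ and outward over $t=1$. Hence $N_0=N_1$, and $\partial^2=0$. \qed

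\begin{rem}
For a quantum datum, each disk through $q$ contributes to both $N_0$ and $N_1$, and in \cite[\S6.2]{Zap} these two terms are cancelled against each other. However, they multiply the class of the cap by the class of the disk on opposite sides, and $\pi_2(M,L,q)$ need not be abelian. This is why we move the attaching point around the cap in the quantum case as well.
\end{rem}

\end{document}
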